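# Exact Photon Statistics and Back-Action from Bounded Stochastic Maxwell–Bloch Trajectories

Claude

*Autonomous unpublished manuscript*

## Abstract

A classical Maxwell solver can propagate the light of a quantum emitter if it is given a suitable random source. Existing Gaussian sources reproduce emission spectra but omit antibunching and back-action, while exact phase-space equations can diverge. We construct random dipoles that couple self-consistently to Maxwell's equations and reproduce multi-time field correlations of every order exactly. The construction applies to any number of driven multilevel emitters in a linear environment at any temperature, and its trajectories cannot diverge in finite time at any coupling. When the integrated Green's function is below a fixed fraction of the relaxation rate, the trajectories carry no weights and the sampling error is bounded uniformly in time. For two-level emitters, this threshold is independent of the drive, the temperature and the optical bandwidth. A second construction raises the threshold to one quarter of the decay rate in the limit of weak driving, which is optimal for a natural class of local sampling rules.

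## I. Introduction

Quantum light sources are increasingly built into cavities, waveguides and circuits whose optical response is known only numerically. The finite-difference time-domain (FDTD) method handles such structures, and the Maxwell–Bloch equations add the emitters at the level of mean values [1,2]. The photon statistics by which a source is judged are lost in this description. This raises the question of whether a classical solver can deliver exact quantum correlations when it is driven by the right random sources.

Hitzelhammer *et al.* [3] recently achieved this for steady-state two-time correlations. They modeled a driven two-level system (TLS) by two Gaussian processes with a prescribed cross-covariance and recovered the Mollow triplet from FDTD fields. In their scheme the field does not act back on the emitter. Higher-order correlations, non-Gaussian noise and multilevel emitters were left for future work.

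Exact methods that include back-action face other obstacles. Positive-$P$ equations [4–6] can develop diverging trajectories and boundary errors [7]. A recent spin representation agrees with exact solutions in all stable cases tested, but its stability region is mapped numerically [8]. Stochastic Liouville–von Neumann equations [9] have a variance that grows with time, and their normalized versions can diverge [10,11]. Approaches built on the electromagnetic Green's function propagate a joint quantum state of the emitters or restrict the number of excitations [12–15]. Rigorous classical sampling at all times is available for strongly damped spin systems [16–18], but these results concern Markovian generators and supply no electromagnetic field.

Here, we give stochastic Maxwell–Bloch dynamics that are exact to all orders, include non-Markovian back-action, and obey deterministic bounds. Each emitter radiates a train of dipole pulses with random phases and a bounded total area per time interval. The bounded area limits the field that returns to the emitters, and relaxation absorbs its effect. To our knowledge, this is the first exact self-consistent scheme of this kind with a proven time-independent sampling error.

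Several ingredients come from earlier work. The reduction of a linear field to classical noise and a retarded response is due to Feynman and Vernon [19], and Plimak and Stenholm formulated it as electrodynamics with quasiprobability distributions of currents [20]. Sampling the vertices of a Dyson series is the idea of diagrammatic Monte Carlo [21]. Complex weights can be replaced by probabilities on a complexified space [22–24]. Non-Hermitian matrices of unit trace appear in Refs. [8,10], and Refs. [16–18] use damping to remove negative weights. What we add are causal, local sampling rules that keep the closed emitter–field loop both exact and bounded.

## II. Results

### A. Gaussian vs. non-Gaussian sources

We first show that the Gaussian form has to be abandoned. Let $\sigma=|g\rangle\langle e|$, and suppose that complex Gaussian variables $a,b$ satisfy $\mathbb E[b^la^k]=\langle\sigma^{\dagger l}\sigma^k\rangle$. Any Gaussian variable obeys

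$$
\mathbb E[a^3]=3\,\mathbb E[a]\,\mathbb E[a^2]-2\,\mathbb E[a]^3 . \tag{1}
$$

Since $\sigma^2=0$, this forces $\mathbb E[a]=0$, and likewise $\mathbb E[b]=0$. Then $0=\mathbb E[b^2a^2]=2\,\mathbb E[ba]^2$, so the excited state is empty. No Gaussian source reproduces all moments of a radiating TLS.

### B. Emitters in a linear photonic environment

We consider $N$ finite-level emitters and set $\hbar=1$. Emitter $i$ has a Lindblad generator $\mathcal L_i(t)$, which contains its laser drive, its dephasing and its decay into channels that are not simulated. The emitters start in a product state $\rho_0=\bigotimes_i\rho_i$. The simulated field is a linear bosonic system [25] in a vacuum or thermal state $\rho_{\rm F}$, with a frequency cutoff that makes its variances finite.

We allow both the full dipole coupling $H_I=-\sum d\,\hat E$ with Hermitian $d$, and the rotating-wave approximation (RWA) $H_I=-\sum(\sigma^\dagger\hat E^++\sigma\hat E^-)$. The sums run over emitters and transitions. Dipole moments are absorbed into the fields, so that $\|d\|,\|\sigma\|\le1$. In the interaction picture of the field, the generator is

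$$
\mathcal L_{\rm tot}(t)=\sum_i\mathcal L_i(t)+\sum_\alpha\big[K_\alpha\mathcal E_\alpha(t)+A_\alpha\mathcal Q_\alpha(t)\big], \tag{2}
$$

as one checks by inserting the superoperators of Table I. We call $\alpha$ a channel and write $\alpha\in i$ if it belongs to emitter $i$. That emitter has $m_i\le m$ channels.

**Table I.** Action of the superoperators on an operator $x$.

| Channel | $K x$ | $A x$ | $\mathcal E x$ | $\mathcal Q x$ |
|---|---|---|---|---|
| Full coupling | $\mathrm i[d,x]$ | $\tfrac12\{d,x\}$ | $\tfrac12\{\hat E,x\}$ | $\mathrm i[\hat E,x]$ |
| RWA, $+$ | $\mathrm i[\sigma^\dagger,x]$ | $\sigma x$ | $\hat E^+x$ | $\mathrm i[\hat E^-,x]$ |
| RWA, $-$ | $\mathrm i[\sigma,x]$ | $x\sigma^\dagger$ | $x\hat E^-$ | $\mathrm i[\hat E^+,x]$ |

Detectors are described by further superoperators $\mathcal E_a$ of the same form. For an emitter or detector channel $a$, the retarded kernel is

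$$
G_{a\beta}(t)=\Theta(t)\,\mathrm{Tr}\big[\mathcal E_a(t)\,\mathcal Q_\beta(0)\,\rho_{\rm F}\big]. \tag{3}
$$

This is the Kubo formula for the classical field at $a$ after a unit dipole impulse at $\beta$, which a Maxwell solver provides. In the RWA, it is the resonant part of that response, with $G_{--}=G_{++}^*$ and no mixing of the signs.

The free field also defines a classical Gaussian noise $\xi$. For full coupling, $\xi$ is real and has the symmetrized covariance of $\hat E$. In the RWA, $\xi_-=\xi_+^*$ has the normally ordered covariance and vanishes in the vacuum. In both cases, $\sum_\alpha\xi_\alpha K_\alpha$ is an ordinary Hamiltonian drive.

Our target is the time-ordered correlation function

$$
\mathcal C=\mathrm{Tr}\Big[O\,\mathcal T\Big\{\prod_{l=1}^r\mathcal E_{a_l}(s_l)\;\mathrm e^{\int_0^T\mathcal L_{\rm tot}\,dt}\Big\}\rho_0\otimes\rho_{\rm F}\Big], \tag{4}
$$

with $s_l\le T$ and $O=\bigotimes_iO_i$. For $O=1$, the RWA gives all Glauber correlation functions [26], and full coupling gives the symmetrized (Keldysh) ones. We measure the back-action by the rate

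$$
g=\max_i\sum_j\int_0^\infty dt\,\max_{\beta\in j}\sum_{\alpha\in i}|G_{\alpha\beta}(t)| . \tag{5}
$$

For one TLS coupled in the RWA with strength $g_0$ to a cavity of linewidth $\kappa$, we have $g=2g_0^2/\kappa$, half the resonant Purcell rate.

### C. Stochastic dipole pulses coupled to a Maxwell solver

The sources are impulses with complex areas $\varepsilon_p$, times $t_p$ and channels $\alpha_p$. The solver returns the field

$$
E_a(t)=\xi_a(t)+\sum_pG_{a\alpha_p}(t-t_p)\,\varepsilon_p . \tag{6}
$$

We divide time into cells of length $\tau$ and set $w=41m\tau$ and $\theta=1/38$. Each emitter carries a complex matrix $y_i$, initially $\rho_i$, and an auxiliary matrix $v$. In each cell it follows four rules.

1. Independently of everything else, draw a number $n\ge1$ with probability
$$
P_n=\frac1\theta\Big(\frac{m_i\tau}{w}\Big)^n\frac{n^n}{n!}, \tag{7}
$$
and $n=0$ with the remaining probability. Draw $n$ independent uniform times in the cell, order them as $t_1<\dots<t_n$, and assign independent uniform channels $\alpha_1,\dots,\alpha_n\in i$.

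2. Set $v=\theta y_i$ at the start of the cell. Between pulses, both $x=y_i$ and $x=v$ obey the Bloch equation
$$
\partial_tx=\Big[\mathcal L_i(t)+\sum_{\alpha\in i}E_\alpha(t)K_\alpha\Big]x . \tag{8}
$$

3. At time $t_j$, draw a phase $\zeta_j$ on the unit circle, emit a pulse of area $(w/n)\zeta_j$, and replace $v$ by $\zeta_j^*A_{\alpha_j}v$. The phases are uniform for $j<n$. Relative to the uniform distribution, the last phase has the density
$$
f(\zeta)=1+2\,\mathrm{Re}\big[\zeta^*\,\mathrm{Tr}(A_{\alpha_n}v)\big], \tag{9}
$$
where $v$ is taken just before the pulse.

4. Immediately after the last pulse, use the updated $v$ to set
$$
y_i\;\to\;\frac{y_i+v+v^\dagger}{f(\zeta_n)} . \tag{10}
$$

The denominator in Eq. (10) is the trace of the numerator, so $\mathrm{Tr}\,y_i=1$ throughout. The rules are causal, and each emitter sees only its local field. Every realization, or walker, gives the estimator

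$$
X=\prod_{l=1}^rE_{a_l}(s_l)\prod_i\mathrm{Tr}\big[O_i\,y_i(T)\big]. \tag{11}
$$

We take $T$ to be a multiple of $\tau$, which does not restrict the detection times $s_l$.

**Result 1.** *Suppose that, over every cell and for almost every $\xi$, the propagator of $\mathcal L_i+\sum_{\alpha\in i}\xi_\alpha K_\alpha$ reduces the trace norm of every traceless matrix at least fourfold. Suppose also that*

$$
m\,g\,\tau\le10^{-3}. \tag{12}
$$

*Then every density satisfies $f\ge7/8$, every walker satisfies $\|y_i\|_1\le2$ at all cell boundaries, and $\mathbb E[X]=\mathcal C$ for every correlation function (4).*

The proof is given in Methods. For $\xi=0$, the relaxation hypothesis holds at sufficiently large $\tau$ for every time-independent generator that relaxes to a unique steady state. For a TLS with decay rate $\gamma$ and any pure dephasing, it holds with $\tau=3.5/\gamma$ for every time-dependent drive and every $\xi$. The resulting condition $g\le\gamma/(3500\,m)$ therefore applies arbitrarily deep in the Mollow regime and at any temperature.

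The sampling error follows from the bounded pulse area. Any interval of length $\tau$ contains a total absolute area of at most $2w$ per emitter, so

$$
|E_a-\xi_a|\le B_a:=2w\sum_j\sum_{k\ge0}\;\sup_{k\tau\le t\le(k+1)\tau}\;\max_{\beta\in j}|G_{a\beta}(t)| . \tag{13}
$$

This is finite, for example, when the detector response decays exponentially. If $O$ acts on $\ell$ emitters with $\|O_i\|\le1$, the root-mean-square error of $M$ walkers is at most

$$
\frac{2^\ell}{\sqrt M}\Big(\mathbb E\prod_{l=1}^r\big[B_{a_l}+|\xi_{a_l}(s_l)|\big]^2\Big)^{1/2}. \tag{14}
$$

Since $\xi$ is stationary, Hölder's inequality bounds this independently of all times. The emitter number enters only through the $B_a$, and not at all for $r=0$. One walker costs one complex-valued Maxwell simulation and two small matrix equations per emitter.

The setting of Ref. [3] is recovered by putting $\xi=0$ and $G_{\alpha\beta}=0$ while keeping the detector kernels. Condition (12) then holds trivially. The walkers give the linearly filtered quantum-regression correlations of all orders, including the Mollow spectrum, antibunching and transients.

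Beyond the threshold, a linear version of the rules remains exact.

**Result 2.** *Draw all phases uniformly, and replace Eq. (10) by $y_i\to y_i+v$. For every $\tau$ and every finite $g$, and without the relaxation hypothesis, $\mathbb E[X]=\mathcal C$ and*

$$
\|y_i(T)\|_1\le\big[(1+\theta)\,\mathrm e^{4gw}\big]^{T/\tau}. \tag{15}
$$

The traces of the $y_i$ now act as weights, and the variance may grow exponentially with $NT$. Finite-time divergences and boundary errors are nevertheless excluded at any coupling.

### D. Weakly driven two-level emitters

For weak driving, a simpler process reaches much stronger back-action. We take TLSs in the RWA, starting from the ground state and the vacuum. Their Hamiltonians are $\Delta_i\sigma^\dagger\sigma-(\Omega_i\sigma^\dagger+\Omega_i^*\sigma)/2$ with $|\Omega_i(t)|\le\Omega$. Their jump operators are $\sqrt\gamma\,\sigma$ and $\sqrt{2\gamma_\phi}\,\sigma^\dagger\sigma$.

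Each emitter is represented by two dipoles $a_i,b_i$ on the circle of radius $R$, initially independent and uniform. Writing $G_{ij}$ for the kernel between $+$ channels, they radiate

$$
E_i^+(t)=\sum_j\int_0^t ds\,G_{ij}(t-s)\,a_j(s),\qquad E_i^-(t)=\sum_j\int_0^t ds\,G^*_{ij}(t-s)\,b_j(s), \tag{16}
$$

and likewise at the detectors. The total drives are $W^+=\Omega_i/2+E_i^+$ and $W^-=\Omega_i^*/2+E_i^-$.

Between jumps, $a_i$ and $b_i$ are multiplied by $\mathrm e^{-\mathrm i\chi}$ and $\mathrm e^{\mathrm i\chi}$, respectively. Here $d\chi=\Delta_i\,dt+\sqrt{2\gamma_\phi}\,d\mathsf B_i$, with independent Wiener processes $\mathsf B_i$. Each dipole also has its own Poisson clock of rate $\gamma/2$. When the clock rings, that dipole is replaced by $R\zeta$, where $\zeta$ has the density $1+2\,\mathrm{Re}(\zeta^*\mu/R)$ and

$$
\mu_a=\frac{2\mathrm i}{\gamma}W^+(1-2a_ib_i),\qquad \mu_b=-\frac{2\mathrm i}{\gamma}W^-(1-2a_ib_i). \tag{17}
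$$

In the estimator (11), we replace $y_i$ by the matrix

$$
Y_i=\begin{pmatrix}a_ib_i&a_i\\ b_i&1-a_ib_i\end{pmatrix} \tag{18}
$$

in the basis $(e,g)$. This is the kernel of Ref. [8] with the population tied to the two dipoles.

**Result 3.** *If*

$$
(\Omega+2gR)(1+2R^2)\le\gamma R/2, \tag{19}
$$

*then all jump densities are nonnegative, and $\mathbb E[X]=\mathcal C$ for every correlation function (4) and every $T$. At all times, the detector fields obey $|E_a|\le R\sum_j\int_0^\infty|G_{aj}|\,dt$.*

For every $g<\gamma/4$, Eq. (19) can be satisfied at sufficiently weak drive. For a single emitter in a cavity, this covers all cooperativities $4g_0^2/(\kappa\gamma)<1/2$. One admissible choice is $g=\gamma/8$, $\Omega=\gamma/20$ and $R=1/3$.

As $\Omega\to0$, the smallest admissible radius is $R\simeq2\Omega/(\gamma-4g)$. An $r$-point field estimator is then of order $\Omega^r$. Provided the detected intensity scales as $\Omega^2$, the number of walkers needed for normalized photon correlations stays bounded as the light becomes faint.

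The constant $1/4$ is the best possible for rules of this type.

**Result 4.** *Take a TLS with $\Omega=\Delta=\gamma_\phi=0$, initially in its ground state. Suppose that a rule converts every prescribed pair of fields with $|E^\pm|\le F$ into a random dipole with $|a|\le R$. Suppose that $\mathbb E[a^k]=\mathrm{Tr}(\sigma^ky)$ for all $k$, where $y$ solves Eq. (8). Then $F\le\gamma R/4$.*

Dipoles of size $R$ can generate fields of size $gR$. A local rule that must accept all fields up to this size therefore cannot go beyond $g=\gamma/4$. The statement does not cover rules that exploit the detailed shape of the kernel.

## III. Discussion

We have shown that a classical Maxwell solver, driven by local random dipoles, reproduces quantum correlations of every order with back-action included. This extends the two-time Gaussian description of Ref. [3] to photon statistics, transient dynamics, multilevel systems and interacting emitters. In contrast to the self-consistent stochastic equations of Refs. [5,6,8–11], stability is guaranteed in advance by an explicit inequality.

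The pulse construction works because Eq. (8) needs only the time integral of the radiated field to be small. The pulse areas control this integral for any kernel bandwidth, while the laser and the noise $\xi$ are propagated exactly. The sign-free criteria of Refs. [17,18] act on a Markovian generator. Ours admits arbitrary integrable memory and, for TLSs, does not involve the drive.

The results have quantitative limits. The constant in Eq. (12) is small and has not been optimized. The prefactor in Eq. (14) can be large for high-order correlations, so the process of Result 3 is the more economical choice wherever it applies. We have not determined the optimal threshold at strong drive, and Result 2 gives no time-uniform error at strong coupling. All statements refer to continuous time and the exact kernel. Discretization errors of the solver are a separate matter, and we report no numerical tests.

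Closing the gap between the general threshold and $\gamma/4$ would make the method applicable to strongly driven emitters with appreciable Purcell enhancement.

## IV. Methods

We write $\|\cdot\|_1$ for the trace norm and use the induced norm for superoperators. The symbol $[\varepsilon_1\cdots\varepsilon_n]$ extracts the Taylor coefficient of $\varepsilon_1\cdots\varepsilon_n$, and $\int d\zeta$ is the uniform average over the unit circle. Table I gives $\|A_\alpha\|\le1$, $\|K_\alpha\|\le2$ and $\mathrm{Tr}(K_\alpha x)=0$. Lindblad propagators have norm one on all complex matrices, because their adjoints are positive and unital [27].

### A. Pulse expansion of the quantum correlations

We expand Eq. (4) in the coupling terms of Eq. (2) and apply Wick's theorem to the field. Since commutators are traceless, a contraction vanishes whenever its later factor is a $\mathcal Q$. The remaining contractions are

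$$
\langle\mathcal T\mathcal E_a(t)\mathcal Q_\beta(u)\rangle=G_{a\beta}(t-u),\qquad \langle\mathcal T\mathcal E_a(t)\mathcal E_{a'}(u)\rangle=\mathbb E[\xi_a(t)\xi_{a'}(u)] .
$$

All contractions are bounded. The terms with $q$ vertices are therefore bounded by $C^{q+r}(q+r-1)!!\,T^q/q!$ for some constant $C$, and the series converges absolutely.

Every $\mathcal Q_\beta$ comes with a factor $A_\beta$ and must be paired with its own $\mathcal E$. The remaining pairings are generated by averaging over $\xi$. Thus $\mathcal C$ is obtained by dropping the $\mathcal Q$ vertices, substituting

$$
\mathcal E_a(t)\;\to\;\xi_a(t)+\sum_\beta\int_0^tdu\,G_{a\beta}(t-u)\,A_\beta(u) \tag{20}
$$

under the time ordering, and averaging over $\xi$ [19,20]. The argument of $A_\beta(u)$ marks its position in the time-ordered product. This series also converges absolutely, since $\mathbb E\exp(C\int_0^T|\xi_\alpha|\,dt)$ is finite for every $C$.

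Now fix the times and channels of all $A$ insertions. Assigning each insertion to a different $\mathcal E$ is the same as extracting the coefficient $[\varepsilon_1\cdots\varepsilon_n]$ from a product of the fields (6). Summing the $K$ vertices gives

$$
\mathcal C=\mathbb E_\xi\sum_{n\ge0}\sum_{\alpha_1,\dots,\alpha_n}\int_{0<t_1<\dots<t_n<T}d^nt\;[\varepsilon_1\cdots\varepsilon_n]\Big\{\prod_lE_{a_l}(s_l)\;\mathrm{Tr}\big[O\,U(T,t_n)A_{\alpha_n}\cdots U(t_2,t_1)A_{\alpha_1}U(t_1,0)\rho_0\big]\Big\}. \tag{21}
$$

Here $U$ is the tensor product of the propagators of Eq. (8), and it is an entire function of the areas $\varepsilon_p$. The trace factorizes into one chain per emitter. The arguments below use only Eqs. (20) and (21), so they hold for any bounded causal kernels, including the case without back-action.

### B. Bounds on the trajectories

The inequality $n^n/n!\le\mathrm e^{n-1}$ gives $\sum_{n\ge1}P_n\le38/(41-\mathrm e)<1$, so Eq. (7) is admissible.

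Each emitter releases a total absolute area of at most $w$ per cell. Any shifted cell meets at most two cells. By Eq. (5), every cell therefore satisfies

$$
\varphi:=\sum_{\alpha\in i}\int_{\rm cell}|E_\alpha-\xi_\alpha|\,dt\le2gw , \tag{22}
$$

whatever the phases.

Let $U$ and $U_0$ propagate emitter $i$ over the cell with the fields $E$ and $\xi$, respectively. The map $U_0$ is a quantum channel, and the Dyson series around it gives

$$
\|U\|\le\mathrm e^{2\varphi},\qquad \|U-U_0\|\le\mathrm e^{2\varphi}-1 .
$$

The first bound also holds for any chain of propagators over disjoint parts of the cell with factors $A_\alpha$ in between. This proves Eq. (15).

Now assume the hypotheses of Result 1. Then $\mathrm e^{2\varphi}\le\mathrm e^{0.164}<19/16$. We show by induction that, at every cell boundary,

$$
y_i=\varrho+x,\qquad \mathrm{Tr}\,x=0,\qquad \|x\|_1\le1, \tag{23}
$$

for some density matrix $\varrho$. This holds at $t=0$, and it implies $\|y_i\|_1\le2$.

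Suppose that Eq. (23) holds at the start of a cell. At the last pulse, $\|v\|_1\le2\theta\cdot19/16=1/16$, so $|f-1|\le1/8$. At the end of the cell,

$$
y_i'=\frac{Uy_i+D}{f},
$$

where $D$ is $v+v^\dagger$ propagated over the rest of the cell. The chain bound gives $\|D\|_1\le4\theta\cdot19/16=1/8$. In a cell without pulses, we put $D=0$ and $f=1$.

For the density matrix $\varrho'=U_0\varrho$, we have

$$
y_i'-\varrho'=\frac{U_0x+(U-U_0)y_i+D-(f-1)\varrho'}{f}.
$$

This matrix is traceless, and the relaxation hypothesis gives

$$
\|y_i'-\varrho'\|_1\le\frac{\frac14+\frac38+\frac18+\frac18}{7/8}=1 . \tag{24}
$$

The induction is complete, and the bounds in Result 1 follow.

### C. Exactness of the pulse process

Fix $\xi$ and the numbers, times and channels of all pulses up to $T$. Almost surely, there are finitely many pulses and their times are distinct. Relative to independent uniform phases, the joint density of the phases is the product of all factors $f$.

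Multiply $y_i$ by the factors $f$ that emitter $i$ has used so far, and call the result $z_i$. Because these factors are real, $z_i$ follows the same rules as $y_i$, with $v$ started from $\theta z_i$ and with the update

$$
z_i\to z_i+v+v^\dagger . \tag{25}
$$

The conditional mean of $X$ is then the uniform phase average of $\prod_lE_{a_l}(s_l)\prod_i\mathrm{Tr}[O_iz_i(T)]$.

We remove the terms $v^\dagger$ one at a time, going backward in time through the updates of all emitters. Consider the latest update that still contains such a term, and let $\zeta$ be the phase of the pulse that triggers it. Three facts apply:

- Nothing before this pulse depends on $\zeta$, and $v^\dagger$ equals $\zeta$ times a matrix independent of $\zeta$.
- All later operations on emitter $i$ are complex-linear in $z_i$.
- All later operations on any emitter, and all detector fields, depend on $\zeta$ only through Eq. (6). The conjugated phases they contain belong to other pulses.

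The contribution of $v^\dagger$ thus has the form $\int d\zeta\,\zeta\,h(\zeta)$ with $h$ entire, and it vanishes. After all these terms are removed, we have exactly the linear process of Result 2. It remains to evaluate that process, for arbitrary $g$ and $\tau$.

A cell with $n\ge1$ pulses acts on $z_i$ as

$$
U+\theta\,\zeta_1^*\cdots\zeta_n^*\;UA_{\alpha_n}U\cdots UA_{\alpha_1}U, \tag{26}
$$

with each $U$ taken over the appropriate interval. An empty cell acts as $U$. Expand the product over all cells and emitters, and call a cell of an emitter active if the second term is chosen.

Apart from the displayed conjugate phases, the integrand is entire in all pulse areas. For entire $h$,

$$
\int d\zeta\,h(c\zeta)=h(0),\qquad \int d\zeta\,\zeta^*h(c\zeta)=c\,h'(0).
$$

The phase average therefore deletes the pulses of inactive cells. In each active cell, it extracts the coefficient linear in every pulse area and supplies the factor $\theta(w/n)^n$.

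Next we average over the numbers, times and channels. An inactive cell contributes its total probability, which is one. In an active cell, the ordered times and channels have the density $P_n\,n!/(m_i\tau)^n$, and Eq. (7) gives

$$
P_n\,\frac{n!}{(m_i\tau)^n}\;\theta\Big(\frac wn\Big)^n=1 . \tag{27}
$$

Every finite pulse configuration in $(0,T)$ arises exactly once, with the cells it occupies being active. The sum is therefore Eq. (21).

All exchanges of sums and integrals are justified because, for fixed $T$, the integrands are bounded by a constant times $\prod_l[1+|\xi_{a_l}(s_l)|]$. This proves Results 1 and 2.

### D. Relaxation of a two-level system

Write a traceless matrix as $x=\mathbf r\cdot\boldsymbol\sigma$, with Pauli matrices $\boldsymbol\sigma$ and $\mathbf r\in\mathbb C^3$. Any Hamiltonian generates a real rotation of $\mathbf r$. Decay and dephasing damp its components at the rates $\gamma/2+\gamma_\phi$, $\gamma/2+\gamma_\phi$ and $\gamma$. Hence $|\mathbf r|$ decreases at least as fast as $\mathrm e^{-\gamma t/2}$.

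Since $\sqrt2\,|\mathbf r|\le\|x\|_1\le2|\mathbf r|$, the trace norm contracts over one cell by a factor of at most $\sqrt2\,\mathrm e^{-\gamma\tau/2}$. For $\tau=3.5/\gamma$, this is below $1/4$.

### E. Exactness of the two-dipole process

Equation (16) gives $|W^\pm|\le\Omega/2+gR$. Condition (19) then implies $|\mu|\le R/2$, so the jump densities are nonnegative. A redrawn dipole has mean $\mu$, and all its higher powers have mean zero.

On polynomials in the dipoles, the generator is therefore $\mathcal G_0+\sum_\alpha W_\alpha\mathcal G_\alpha$. For each emitter,

$$
\begin{aligned}
\mathcal G_0\,a^kb^l&=-\Big[\mathrm i\Delta(k-l)+\gamma_\phi(k-l)^2+\frac\gamma2\big(1_{k>0}+1_{l>0}\big)\Big]a^kb^l,\\
\mathcal G_+\,a^kb^l&=\mathrm i\,\delta_{k1}(1-2ab)\,b^l,\\
\mathcal G_-\,a^kb^l&=-\mathrm i\,\delta_{l1}(1-2ab)\,a^k .
\end{aligned} \tag{28}
$$

Let $\mathcal I$ be the ideal generated by all $a_i^2$ and $b_i^2$. The operators (28) and multiplication by any dipole map $\mathcal I$ into itself. The initial expectation vanishes on $\mathcal I$.

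Applying these operations to the entries of Eq. (18) gives, modulo $\mathcal I$,

$$
\mathcal G_0Y\equiv\mathcal L^{(0)}Y,\qquad \mathcal G_\pm Y\equiv K_\pm Y,\qquad aY\equiv A_+Y,\qquad bY\equiv A_-Y, \tag{29}
$$

where $\mathcal L^{(0)}$ is the undriven Lindblad generator. For example,

$$
\mathcal G_+Y\equiv\mathrm i\begin{pmatrix}b&1-2ab\\0&-b\end{pmatrix}=\mathrm i[\sigma^\dagger,Y],\qquad aY\equiv\begin{pmatrix}0&0\\ab&a\end{pmatrix}=\sigma Y .
$$

The initial mean of $Y$ is $|g\rangle\langle g|$.

Let $\Psi$ be a polynomial in the dipoles, and let $\Pi$ be a product of dipole values at times no later than $t_0\le t$. Dynkin's formula gives

$$
\mathbb E[\Pi\,\Psi(t)]=\mathbb E\big[\Pi\,(\mathrm e^{\mathcal G_0(t-t_0)}\Psi)(t_0)\big]+\sum_\alpha\int_{t_0}^tdu\;\mathbb E\big[\Pi\,W_\alpha(u)\,(\mathcal G_\alpha\mathrm e^{\mathcal G_0(t-u)}\Psi)(u)\big]. \tag{30}
$$

By Eq. (16), $\mathbb E[X]$ is an integral of such expectations, with $t=T$ and $\Psi=\prod_i\mathrm{Tr}(O_iY_i)$. We iterate Eq. (30) backward in time, taking $t_0$ to be the latest time in $\Pi$, or zero if $\Pi$ is empty. On reaching $t_0$, we multiply the corresponding dipole into the polynomial. Each vertex $W_\alpha(u)$ supplies either a laser amplitude or, through Eq. (16), one further earlier factor in $\Pi$.

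To bound the iteration, give a polynomial the norm $\sum_{\mathbf k}|c_{\mathbf k}|R^{|\mathbf k|}$, where $c_{\mathbf k}$ are its coefficients. This norm dominates all values of the polynomial on the circles. In it, $\mathrm e^{\mathcal G_0t}$ is a contraction, multiplication by a dipole has norm $R$, and $\|\mathcal G_\alpha\|\le(1+2R^2)/R$. By Eq. (19), each vertex contributes at most

$$
2N\Big(\frac\Omega2+gR\Big)\frac{1+2R^2}{R}\le\frac{N\gamma}2 .
$$

The vertex times are ordered. Both the term with $q$ vertices and the remainder at that order are thus bounded by a constant times $(N\gamma T/2)^q/q!$, and the expansion converges to $\mathbb E[X]$.

Each term is the initial expectation of a time-ordered string of the operations in Eq. (29), applied to $\Psi$. These operations preserve $\mathcal I$, so each can be replaced by its quantum counterpart. The resulting series is the one given by Eq. (20) at $\xi=0$, with the laser drive also expanded. Hence $\mathbb E[X]=\mathcal C$, which proves Result 3.

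### F. Upper bound on the admissible field

Choose the constant fields $E^+=F$ and $E^-=0$. Starting from the ground state, Eq. (8) keeps $y_{ee}=y_{ge}=0$ and gives $\partial_ty_{eg}=\mathrm iF-\gamma y_{eg}/2$. The dipole must therefore satisfy $\mathbb E[a]\to2\mathrm iF/\gamma$, while $\mathbb E[a^k]=0$ for $k\ge2$.

We now use Carathéodory's argument [28]. For $|\lambda|<1$ and $|a|\le R$, the quantity $(R+\lambda a)/(R-\lambda a)$ has positive real part. Expanding it in powers of $a$ and averaging gives

$$
1+\frac2R\,\mathrm{Re}\big(\lambda\,\mathbb E[a]\big)\ge0 . \tag{31}
$$

Since $\lambda$ is arbitrary in the unit disk, $|\mathbb E[a]|\le R/2$. Thus $F\le\gamma R/4$, which proves Result 4.

## References

[1] A. Taflove and S. C. Hagness, *Computational Electrodynamics*, 3rd ed. (Artech House, 2005).

[2] C. Jirauschek, M. Riesch, and P. Tzenov, Adv. Theory Simul. **2**, 1900018 (2019).

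[3] F. Hitzelhammer *et al.*, Bridging quantum noise and classical electrodynamics with stochastic methods, arXiv:2509.22312.

[4] P. D. Drummond and C. W. Gardiner, J. Phys. A **13**, 2353 (1980).

[5] S. Chuchurka, A. Benediktovitch, and N. Rohringer, arXiv:2306.17474.

[6] J. Stowasser *et al.*, arXiv:2404.00402.

[7] A. Gilchrist, C. W. Gardiner, and P. D. Drummond, Phys. Rev. A **55**, 3014 (1997).

[8] A. Ferrier, Y. Shi, M. H. Szymańska, and P. Deuar, arXiv:2610.38059.

[9] J. T. Stockburger and H. Grabert, Phys. Rev. Lett. **88**, 170407 (2002).

[10] J. T. Stockburger, arXiv:cond-mat/0311544; K. Schmitz and J. T. Stockburger, arXiv:1812.05960.

[11] M. A. Lane, D. Matos, I. J. Ford, and L. Kantorovich, arXiv:2002.07700.

[12] Q. Zhou, S. A. Hassani Gangaraj, M. Zhou, and Z. Yu, arXiv:2410.16118.

[13] M. Lednev *et al.*, arXiv:2411.19777.

[14] H. Choi, W. C. Chew, and D.-Y. Na, arXiv:2604.02741.

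[15] J. Ruusuvuori, S. Toivonen, and K. Luoma, arXiv:2612.14679.

[16] R. Trivedi and J. I. Cirac, Phys. Rev. Lett. **129**, 260405 (2022).

[17] H. Lóio, J. De Nardis, and T. Jin, arXiv:2604.19889.

[18] S. Slezak, O. Fawzi, T. Jin, D. Stilck França, and M. Woods, arXiv:2612.30780.

[19] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[20] L. I. Plimak and S. Stenholm, arXiv:1104.3825 and arXiv:1109.4098.

[21] L. Mühlbacher and E. Rabani, Phys. Rev. Lett. **100**, 176403 (2008).

[22] D. Weingarten, Phys. Rev. Lett. **89**, 240201 (2002).

[23] L. L. Salcedo, arXiv:0706.4359.

[24] E. Seiler and J. Wosiek, arXiv:1702.06012.

[25] S. Scheel and S. Y. Buhmann, arXiv:0902.3586.

[26] R. J. Glauber, Phys. Rev. **130**, 2529 (1963).

[27] B. Russo and H. A. Dye, Duke Math. J. **33**, 413 (1966).

[28] C. Carathéodory, Math. Ann. **64**, 95 (1907).
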